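\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sharpP}{\#\mathsf{P}}

\begin{document}

\title{Modular Kronecker coefficients in large characteristic}
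\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modular Kronecker coefficients are the composition multiplicities in tensor products of simple modules for the symmetric group $\Si_n$. For each fixed $k$, we show that in characteristic $p\geq n-k$ the multiplicity of any non-projective simple module in the tensor product of two arbitrary simple modules, or of two arbitrary Specht modules, is in $\sharpP$. This follows from a positive rule for the sum of two neighboring ordinary Kronecker coefficients in which two shapes are arbitrary and the third has $k$ nodes outside its first row and column.
\end{abstract}

\maketitle

\section{Introduction}

In 1938, Murnaghan \cite{Mur} began the study of the {\em Kronecker coefficient} $g(\la,\mu,\nu)$, the multiplicity of the Specht module $S^\nu$ in $S^\la\otimes S^\mu$ in characteristic zero. To find a positive rule for these numbers is Problem 10 in Stanley's list \cite{Stanley}. The problem is usually made precise by asking for membership in $\sharpP$, so that the objects counted can be recognized in polynomial time.

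In characteristic $p$ the corresponding numbers are the composition multiplicities $[D^\la\otimes D^\mu:D^\nu]$ of the simple modules. We call these {\em modular Kronecker coefficients}. If $p>n$, every simple module is projective and they are the ordinary coefficients. We consider the first range in which non-projective simple modules occur, where $n-p$ is nonnegative and bounded. In this range we solve the problem for every non-projective $D^\nu$, with no condition on $\la$ or $\mu$.

The projective cover of such a module has just two ordinary constituents. Each is a hook with a bounded number of extra nodes, and apart from a few boundary cases they differ by moving a node from the first row to the first column. When there are no extra nodes, the sum of the two Kronecker coefficients is a sum of products of Littlewood--Richardson coefficients; see \cite[Proposition 4.1]{Liu}. Once there is an extra node, the analogous formula has signs. We divide its terms into exponentially many groups, each of which can be summed in polynomial time, and we prove that every group has nonnegative sum.

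Positive rules with two arbitrary shapes are scarce. Blasiak \cite{Blasiak} used the mixed insertion of Haiman \cite{Haiman} to treat the case where the third shape is a hook, and Liu \cite{Liu} simplified his rule. Lauda and Panova \cite{LP} recently treated the case where it has two rows. Campbell \cite{Campbell} considers shapes close to a hook, with conditions on all three partitions. Pak and Slonim \cite{PS} give $\sharpP$ formulas for almost all triples, but their families contain no shapes close to a hook. Guo, Kang and Xiong \cite{GKX} describe every Kronecker coefficient by a recursive selection of tableaux, which does not come with a polynomial time test. On the modular side, the question of when $D^\la\otimes D^\mu$ is simple has been studied in \cite{BK,Morotti}. We know of no earlier positive rule for the multiplicities considered here when $n>p$.

Regrouping a signed formula into nonnegative summands which are easy to compute is also the strategy of \cite{PS}. There nonnegativity comes from an asymptotically dominant term. Here it comes from a vanishing theorem: the sum of each group is the Euler characteristic of a complex with homology in one degree. Our method does not separate the two ordinary coefficients, so it does not solve the ordinary Kronecker problem for shapes close to a hook (see Remark \ref{limits}).

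The paper is arranged as follows. In \S\ref{prelimsec} we fix notation and describe tensor products of skew Specht modules by paths. In \S\ref{cellsec} we determine the leading paths of invariant vectors, and use them to cut the spaces of invariants into {\em cells}. In \S\ref{homsec} we introduce the complexes, and in \S\ref{vansec} we prove the vanishing theorem. Write $\sigma[a,c]$ for the partition whose first row has length $a$, whose first column has length $c$, and whose remaining nodes form $\sigma$. In \S\ref{rulesec} we obtain our first main result, stated there as Theorem \ref{rule}:

\medskip
\noindent{\bf Theorem 1} (Neighboring Kronecker coefficients){\bf .} {\em Fix a partition $\sigma$ of $k$. For arbitrary $\la,\mu\vdash n$, and $a,c>k$ with $a+c+k=n$, the sum}
\[
g(\la,\mu,\sigma[a+1,c])+g(\la,\mu,\sigma[a,c+1])
\]
{\em is in $\sharpP$.}
\medskip

\noindent In \S\ref{modsec} we deduce the second, stated there as Theorem \ref{modular}:

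\medskip
\noindent{\bf Theorem 2} (Modular Kronecker coefficients){\bf .} {\em Fix $k$. For primes $p\geq n-k$ and non-projective simple modules $D^\nu$, the multiplicities $[S^\la\otimes S^\mu:D^\nu]$ and $[D^\la\otimes D^\mu:D^\nu]$ are in $\sharpP$.}

\section{Preliminaries}\label{prelimsec}

We work over $\CC$ until \S\ref{modsec}. For symmetric functions we follow \cite{Mac}.

\subsection{Partitions}
We write $\la'$ for the conjugate of $\la$, $\ell(\la)$ for its number of rows, and $*$ for the Kronecker product. Thus $g(\la,\mu,\nu)=\langle s_\la*s_\mu,s_\nu\rangle$. A {\em ribbon} is a connected skew shape with no $2\times2$ square. Its {\em height} is one less than its number of rows.

The {\em interior} $\nu^\circ$ of a nonempty partition $\nu$ is obtained by deleting its first row and first column. The {\em rim} $\nu/\nu^\circ$ is a ribbon with $\nu_1$ columns and $\nu'_1$ rows. A skew shape $\nu/\tau$ has no $2\times 2$ square exactly when $\nu^\circ\subseteq\tau$. For $\sigma\vdash k$ and $a,c>k$, the partition $\sigma[a,c]$ has interior $\sigma$ and size $a+c+k-1$.

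\subsection{Counting functions}
All inputs are written in unary. A function is in $\sharpP$ if it counts witnesses of polynomial length which can be verified in polynomial time. Nonnegative integer functions computable in polynomial time are in $\sharpP$, and so is the sum of polynomially many values of a $\sharpP$ function. The following standard facts will handle some boundary cases.

\begin{Lemma}\label{easy}
Fix $K$. Then $g(\la,\mu,\nu)$ is computable in polynomial time if either
\begin{enumerate}
\item[(i)] $n-\nu_1\leq K$ or $n-\nu'_1\leq K$, or
\item[(ii)] $|\mu^\circ|\leq K$ and $|\nu^\circ|\leq K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $g(\la,\mu,\nu)=g(\la,\mu',\nu')$, we may assume $n-\nu_1\leq K$. Expanding the Jacobi--Trudi determinant along its first row writes $s_\nu$ as a sum of terms $h_{n-r}F$ with $\deg F=r\leq K$. We have
\[
\langle s_\la*s_\mu,h_{n-r}F\rangle=\sum_{\alpha\vdash n-r}\langle s_{\la/\alpha}*s_{\mu/\alpha},F\rangle .
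\]
There are polynomially many $\alpha\subseteq\la$ of this size, and each summand is a computation in bounded degree.

(ii) By the Giambelli formula and the identity $s_{(u,1^v)}=\sum_i(-1)^ih_{u+i}e_{v-i}$, both $s_\mu$ and $s_\nu$ are signed sums of polynomially many products of boundedly many $h$'s and $e$'s. By Mackey's formula the same holds for $s_\mu*s_\nu$. Each product is expanded by the Pieri rules. All partitions met on the way have bounded Durfee square, so there are polynomially many of them.
\end{proof}

\subsection{Paths}\label{pathsec}
Fix $n$. A {\em vertex} is a pair $P=(\alpha,\beta)$ of partitions of the same size $|P|$, both contained in the $n\times n$ square. We call $\alpha$ the {\em left shape} of $P$. Vertices are ordered by componentwise inclusion. We write $P\lessdot Q$ if $Q$ is obtained by adding a node to some row $i$ of $\alpha$ and a node to some row $j$ of $\beta$. The {\em letter} of this step is $(i,j)$. A path $P=P_0\lessdot\cdots\lessdot P_r=Q$ is determined by $P$ and its word of letters.

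Let $\VV(P,Q)$ be the vector space with basis the paths from $P$ to $Q$. A path is a pair of standard skew tableaux, so $\VV(P,Q)$ is a tensor product of two skew Specht modules for $\Si_r$. We let $\Si_r$ act on each factor by Young's orthogonal form \cite{OV}: the transposition $(t,t+1)$ sends a tableau $T$ to
\begin{equation}\label{young}
b^{-1}\,T+\sqrt{1-b^{-2}}\;\widetilde T .
\end{equation}
Here $b$ is the content of $t+1$ minus the content of $t$, and $\widetilde T$ is $T$ with these two entries exchanged. It follows that concatenation of paths is an isomorphism of $\Si_r\times\Si_{r'}$-modules
\begin{equation}\label{concat}
\bigoplus_{|Q|=|P|+r}\VV(P,Q)\otimes\VV(Q,R)\;\cong\;\VV(P,R),\qquad r+r'=|R|-|P| .
\end{equation}
Let $\Sym(P,Q)$ and $\Alt(P,Q)$ be the trivial and sign isotypic components of $\VV(P,Q)$.

Let $\alpha^\vee$ be the complement of $\alpha$ in the square, rotated by $180^\circ$. For $P=(\alpha,\beta)$ set $P^\dagger=(\alpha^\vee,(\beta')^\vee)$. This is an order-reversing involution on vertices, and it takes a path $\pi$ to a path $\pi^\dagger$. To a step from $(\alpha,\beta)$ with letter $(i,j)$ attach the sign $(-1)^{\beta_{j+1}+\beta_{j+2}+\cdots}$. Let $\varepsilon(\pi)$ be the product of the signs of the steps of $\pi$.

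\begin{Lemma}\label{dagger}
The map $\pi\mapsto\varepsilon(\pi)\pi^\dagger$ takes $\Alt(P,Q)$ isomorphically onto $\Sym(Q^\dagger,P^\dagger)$.
\end{Lemma}

\begin{proof}
Taking complements negates contents and reverses the order of the steps, so it preserves $b$ in \eqref{young}. Conjugation negates $b$. Exchanging two consecutive entries of the second tableau changes the sign $\varepsilon$. Thus the map carries the action of $(t,t+1)$ to minus the action of $(r-t,r-t+1)$.
\end{proof}

\section{Leading paths and cells}\label{cellsec}

\subsection{Ballot matrices}
Order the letters $(i,j)$ lexicographically, and then order words lexicographically. The {\em leading path} of a nonzero vector in $\VV(P,Q)$ is the path in its support with the smallest word. The number of distinct leading paths of a subspace is its dimension.

\begin{Definition}
Let $P=(\alpha,\beta)$. An $n\times n$ matrix $M=(m_{ij})$ of nonnegative integers is {\em $P$-ballot} if it satisfies the conditions
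\begin{align*}
(\mathrm R_i)\qquad &\sum_{l\leq j}m_{i+1,l}-\sum_{l<j}m_{il}\leq\alpha_i-\alpha_{i+1}\quad\text{for all } j,\\
(\mathrm C_j)\qquad &\sum_{l\leq i}m_{l,j+1}-\sum_{l<i}m_{lj}\leq\beta_j-\beta_{j+1}\quad\text{for all } i,
\end{align*}
for each $i<n$ and each $j<n$ respectively. Its {\em end} $P+M$ is obtained by adding the row sums to $\alpha$ and the column sums to $\beta$. We only consider matrices whose end is a vertex. The {\em word of $M$} lists each letter $(i,j)$ exactly $m_{ij}$ times, in increasing order.
\end{Definition}

Put $m_{ij}$ entries $i$ in row $j$, outside $\beta$. The conditions $(\mathrm C_j)$ say that this gives a semistandard skew tableau. The conditions $(\mathrm R_i)$ say that its reverse reading word is a lattice word when started from $\alpha$. By the skew form of the Littlewood--Richardson rule \cite{Zel,Stembridge}, the number of $P$-ballot matrices with end $Q=(\gamma,\delta)$ is therefore
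\begin{equation}\label{LR}
\langle s_{\gamma/\alpha},s_{\delta/\beta}\rangle=\dim\Sym(P,Q).
\end{equation}
The next lemma is a form of the familiar triangularity behind this rule. We include a proof, since we need it for this particular basis and order.

\begin{Lemma}\label{leading}
The words of the leading paths of $\Sym(P,Q)$ are exactly the words of the $P$-ballot matrices with end $Q$.
\end{Lemma}

\begin{proof}
Let $G=GL_n\times GL_n$ act on $E=\CC^n\otimes\CC^n$, with basis $z_{ij}$ indexed by the letters. Let $V_P$ be the simple $G$-module with highest weight $P$ and highest weight vector $v_P$. Schur--Weyl duality gives an isomorphism of $\Si_r$-modules
\[
\VV(P,Q)\cong\Hom_G(V_Q,V_P\otimes E^{\otimes r}).
\]
It takes a path $\pi=(P_0,\ldots,P_r)$ to a nonzero multiple of the composite of the embeddings $V_{P_t}\to V_{P_{t-1}}\otimes E$. For $\varphi$ in this space, let $\bar\varphi\in E^{\otimes r}$ be the coefficient of $v_P$ in $\varphi(v_Q)$.

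We first show that the word of $\pi$ is the smallest word occurring in $\bar\pi$. A highest weight vector of $V_{P_{t-1}}\otimes E$ has nonzero component along $v_{P_{t-1}}$. The coefficient of the word of $\pi$ is the product of these components, so it is nonzero. Suppose another word occurs, and first differs from the word of $\pi$ in position $t$, where it has the letter $(i,j)$. Then $P_{t-1}+\mathrm{wt}(z_{ij})$ is a weight of $V_{P_t}$. Hence both coordinates of $(i,j)$ are at least those of the $t$th letter of $\pi$, and the word is larger.

It follows that the word of the leading path of any $\varphi\neq0$ is the smallest word in $\bar\varphi$. If $\varphi\in\Sym(P,Q)$, then $\bar\varphi$ is a symmetric tensor, which we regard as a polynomial $F$ in the $z_{ij}$. Its smallest word is the word of $M$, where $z^M$ is the leading monomial of $F$ in the lexicographic order with $z_{11}>z_{12}>\cdots>z_{21}>\cdots$. By \eqref{LR}, it suffices to show that $M$ is $P$-ballot.

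Fix $i$, and set $b=\alpha_i-\alpha_{i+1}$ and $X=\sum_jz_{ij}\,\partial/\partial z_{i+1,j}$. The corresponding raising operator kills $\varphi(v_Q)$, and the string of weights of $V_P$ through $P$ in this direction has $b+1$ elements. Hence $X^{b+1}F=0$. Keep only the monomials of $F$ which agree with $z^M$ outside rows $i$ and $i+1$, and cancel their common factor outside these rows. The result is killed by $X^{b+1}$, and its leading monomial is given by these two rows of $M$. It lies in the space $H$ of polynomials in these two rows with the same row sums $(r_1,r_2)$ and column sums $(u_1,\ldots,u_n)$ as that monomial.

Consider any monomial of $H$ satisfying $(\mathrm R_i)$. By matching brackets, we may pair factors $z_{ij}$ with factors $z_{i+1,j'}$, where $j<j'$, leaving at most $b$ factors from row $i+1$ unpaired. Replace each pair by the minor $z_{ij}z_{i+1,j'}-z_{ij'}z_{i+1,j}$. This gives an element of $H\cap\ker X^{b+1}$ with the given leading monomial. By the Pieri rule, the number of such monomials is the multiplicity of the $GL_2$-module of highest weight $(b+r_1,r_2)$ in
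\[
\Sym^b\CC^2\otimes\Sym^{u_1}\CC^2\otimes\cdots\otimes\Sym^{u_n}\CC^2 .
\]
By the Clebsch--Gordan formula this is also $\dim(H\cap\ker X^{b+1})$. So these are all the leading monomials of that space, and $M$ satisfies $(\mathrm R_i)$.

The same argument applied to two adjacent columns proves $(\mathrm C_j)$.
\end{proof}

\begin{Example}
Let $P=((1,1),(2))$ and $Q=((2,2),(3,1))$. There are two paths, with words $(1,1)(2,2)$ and $(1,2)(2,1)$. The space $\Sym(P,Q)$ is a line, and its nonzero vectors involve both paths. The leading one is the first. The matrix of the second violates $(\mathrm R_1)$.
\end{Example}

\subsection{Even and odd systems}
An {\em even system} $\cA$ consists of a finite dimensional space $\cA(Q)$ for each vertex, and a linear map $\partial:\cA(Q)\to\cA(Q')$ for each $Q'\lessdot Q$. Writing $\partial_\pi$ for the composite along a path $\pi$, we require that
\[
\sum_{\pi}\partial_\pi v\otimes\pi\in\cA(P)\otimes\Sym(P,Q)\qquad\text{whenever } v\in\cA(Q),\ |Q|=|P|+2,
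\]
where $\pi$ runs over the paths from $P$ to $Q$. An {\em odd system} $\cB$ has maps $\partial:\cB(Q)\to\cB(Q')$ for $Q\lessdot Q'$, with
\[
\sum_\pi\pi\otimes\partial_\pi v\in\Alt(Q,R)\otimes\cB(R)\qquad\text{whenever } v\in\cB(Q),\ |R|=|Q|+2 .
\]
Morphisms, subsystems and quotients are defined vertex by vertex.

The {\em standard systems} are
\[
\cS_P(Q)=\Sym(P,Q),\qquad \cT_R(Q)=\Alt(Q,R).
\]
In $\cS_P$, the map $\partial$ keeps the paths whose last step is $Q'\lessdot Q$ and deletes that step. In $\cT_R$ it does the same with the first step. By \eqref{concat}, $\cS_P$ is even and $\cT_R$ is odd. By Lemma \ref{dagger}, relabeling the vertices by $\dagger$ and multiplying each $\partial$ by the sign of its step identifies odd systems with even systems, and $\cT_R$ with $\cS_{R^\dagger}$.

\subsection{Cells}
For $d\geq0$, the {\em $d$-head} of a word is its longest prefix made of letters $(i,j)$ with $i\leq d$, followed by a symbol $\infty$ larger than every letter. Order heads lexicographically. On words of a given length the $d$-head is a weakly increasing function, and deleting the last letter of a word does not decrease its $d$-head. Thus for each head $u$, the vectors all of whose paths have $d$-head at least $u$ form a subsystem of $\cS_P$.

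We call the nonzero factors of this filtration the {\em cells of depth $d$} of $\cS_P$. By Lemma \ref{leading}, they are indexed by the $P$-ballot matrices $M$ which vanish below row $d$. The dimension at $Q$ of the cell of $M$ is the number of $P$-ballot matrices with end $Q$ which agree with $M$ in the first $d$ rows. The {\em base} of this cell is $P+M$. Its left shape agrees with that of $P$ below row $d$.

The only cell of depth $0$ is $\cS_P$. Each cell of depth $d$ is filtered by cells of depth $d+1$.

\begin{Lemma}\label{embed}
Let $\cC$ be a cell of depth $d$ with base $R$. Then $\cC$ embeds in $\cS_R$, and the quotient has a filtration whose factors are cells of depth $d+1$ of $\cS_R$.
\end{Lemma}

\begin{proof}
Let $\cC$ be the cell of $M$ in $\cS_P$, and let $u$ be its head. A path with $d$-head at least $u$ begins with the word of $M$ if and only if its $d$-head equals $u$. Keep these paths and delete their common beginning. By \eqref{concat}, this defines an injective morphism $\cC\to\cS_R$.

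The leading paths of the image correspond to the $R$-ballot matrices $N$ such that the first $d$ rows of $N$ vanish and $M+N$ is $P$-ballot. Suppose $N$ is $R$-ballot and its first $d$ rows vanish. Then every ballot condition for $M+N$ other than $(\mathrm R_d)$ follows from those for $M$ and $N$, and $(\mathrm R_d)$ involves only rows $d$ and $d+1$. So whether $N$ occurs depends only on its first $d+1$ rows.

Now intersect the image with the filtration of $\cS_R$ by $(d+1)$-heads. Comparing dimensions, each factor of the induced filtration is either zero or the whole corresponding cell. The remaining cells filter the quotient.
\end{proof}

For $0\leq m\leq n$, define the {\em cells of level $m$} of $\cT_R$, and their bases, by applying $\dagger$ to the cells of depth $n-m$ of $\cS_{R^\dagger}$. The base of such a cell lies below $R$, and its left shape agrees with that of $R$ in the first $m$ rows. Lemma \ref{embed} becomes:

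\begin{Lemma}\label{embedodd}
A cell of level $m\geq1$ with base $R$ embeds in $\cT_R$, and the quotient has a filtration whose factors are cells of level $m-1$ of $\cT_R$.
\end{Lemma}

\section{Homology of a pair of systems}\label{homsec}

Until \S\ref{modsec}, fix $\sigma\vdash k$, integers $a,c>k$ with $a+c+k=n$, and $\la,\mu\vdash n$. Set $\Omega=(\la,\mu)$ and $W=\CC^k$.

\subsection{The complex}
For $P=(\alpha,\beta)$ and $Q=(\gamma,\delta)$ with $r=|Q|-|P|$, let
\[
N(P,Q)=\bigl(\VV(P,Q)\otimes W^{\otimes r}\bigr)_{\Si_r}
\]
be the space of coinvariants. It is a $GL(W)$-module with character $s_{\gamma/\alpha}*s_{\delta/\beta}$, and it is zero unless $P\leq Q$. Concatenation gives associative products $N(P,Q)\otimes N(Q,R)\to N(P,R)$. For $P\lessdot Q$ and $w\in W$, write $w_{PQ}$ for the corresponding element of $N(P,Q)\cong W$.

Given an even system $\cA$ and an odd system $\cB$, set
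\[
Z(\cA,\cB)=\bigoplus_{P,Q}\cA(P)\otimes N(P,Q)\otimes\cB(Q),
\]
bigraded by $(|P|,|Q|)$. For $w\in W$ define
\begin{align*}
D_w(u\otimes\eta\otimes v)&=\sum_{P'\lessdot P}\partial u\otimes w_{P'P}\,\eta\otimes v,\\
D'_w(u\otimes\eta\otimes v)&=\sum_{Q\lessdot Q'}u\otimes\eta\,w_{QQ'}\otimes\partial v .
\end{align*}
The $D_w$ commute because $\cA$ is even, and the $D'_w$ anticommute because $\cB$ is odd. Each $D_w$ commutes with each $D'_{w'}$. So $Z=Z(\cA,\cB)$ is a $GL(W)$-equivariant bigraded module over
\[
\cU=\Sym W\otimes\textstyle\bigwedge W,
\]
where the two copies of $W$ have degrees $(-1,0)$ and $(0,1)$.

Let $H_t(\cA,\cB)$ be the component of $\operatorname{Tor}^{\cU}_t(\CC,Z)$ of degree $(a,a+k)$. By the Koszul resolution of $\CC$, it is the homology of a complex with terms
\begin{equation}\label{koszul}
\bigoplus_{i+j=t}{\textstyle\bigwedge^i}W\otimes\Sym^jW\otimes Z_{a+i,\;a+k-j}.
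\end{equation}
In particular $H_t=0$ for $t>k$. Since $Z$ is exact in each argument, a short exact sequence of systems gives a long exact sequence in homology. Let $S_\sigma W$ denote the Schur module, and define
\[
\chi(\cA,\cB)=\sum_t(-1)^t\,[H_t(\cA,\cB):S_\sigma W].
\]
This number is additive over filtrations of either system, and it can be computed from the terms \eqref{koszul}.

\subsection{Standard systems}
Let $\widehat W=\CC x\oplus W\oplus\CC y$ be the superspace in which $x$ and $W$ are even and $y$ is odd. By the theorem of Berele--Regev and Sergeev \cite{BR,Sergeev},
\begin{equation}\label{BRS}
\widehat W^{\otimes r}\cong\bigoplus_{\nu\vdash r}S^\nu\otimes L_\nu .
\end{equation}
Here $L_\nu$ is zero or a simple $\mathfrak{gl}(\widehat W)$-module, with character $\sum_\tau s_\tau(W)\,s_{\nu/\tau}(x|y)$. The hook Schur function $s_{\nu/\tau}(x|y)$ vanishes if $\nu/\tau$ contains a $2\times2$ square. Otherwise it equals $(x+y)^qx^uy^v$, where $q$ is the number of components, and $u$ and $v$ count the horizontally and vertically adjacent pairs of nodes.

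For $\nu\neq\varnothing$, the component $L_\nu^0$ of lowest degree in $W$ therefore has character
\begin{equation}\label{lowest}
s_{\nu^\circ}(W)\,(x+y)\,x^{\nu_1-1}y^{\nu'_1-1}.
\end{equation}
Let $\mathfrak n=\Hom(\CC x\oplus\CC y,W)$. This is an abelian subalgebra of $\mathfrak{gl}(\widehat W)$, and $U(\mathfrak n)\cong\cU$.

\begin{Lemma}\label{free}
The map $U(\mathfrak n)\otimes L_\nu^0\to L_\nu$ is bijective on each component of degree at most $k$ in $W$ and degree greater than $k$ in both $x$ and $y$.
\end{Lemma}

\begin{proof}
The map is surjective by the simplicity of $L_\nu$ and the PBW theorem, so we compare characters. If $\nu_1\leq k$ or $\nu_1'\leq k$, both sides vanish in the stated degrees. Assume then that $\nu_1,\nu'_1>k$.

The character of $U(\mathfrak n)$ is $\prod_i(1+w_i/y)/(1-w_i/x)$. By the Cauchy identity, it suffices to show for $|\tau|\leq k$ that
\begin{equation}\label{rim}
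s_{\nu/\tau}(x|y)=s_{\nu/\nu^\circ}(x|y)\;s_{\tau/\nu^\circ}(x^{-1}|y^{-1}).
\end{equation}
As $\tau_1<\nu_1$ and $\tau'_1<\nu'_1$, we have $\tau^\circ\subseteq\nu^\circ$ if and only if $\tau\subseteq\nu$. So both sides vanish unless $\nu^\circ\subseteq\tau\subseteq\nu$.

In that case $\tau/\nu^\circ$ consists of some number $q$ of segments of the rim of $\nu$, none containing an end of the rim. Since $\tau$ is a partition, each segment is joined to the rest of the rim by one horizontal and one vertical adjacency. Removing a segment thus creates one more component, and destroys these two adjacencies along with those inside the segment. Since $(x+y)/xy=x^{-1}+y^{-1}$, this proves \eqref{rim}.
\end{proof}

\begin{Lemma}\label{standard}
If $|P|<a-k$ and $|R|>a+2k$, then $H_t(\cS_P,\cT_R)=0$ for all $t\geq1$. Moreover, for the empty vertex $\varnothing$,
\[
\chi(\cS_\varnothing,\cT_\Omega)=g(\la,\mu,\sigma[a+1,c])+g(\la,\mu,\sigma[a,c+1]).
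\]
\end{Lemma}

\begin{proof}
Let $r=|R|-|P|$ and $\widehat Z=(\VV(P,R)\otimes\widehat W^{\otimes r})_{\Si_r}$. In the coinvariants, every tensor can be sorted so that the factors $x$ come first and the factors $y$ come last. By \eqref{concat}, the assignment
\[
u\otimes[\pi\otimes\omega]\otimes v\;\longmapsto\;[\,u\pi v\otimes x^{\otimes r_1}\otimes\omega\otimes y^{\otimes r_2}\,],
\]
where $r_1$ and $r_2$ are the lengths of the paths in $u$ and $v$, is an isomorphism $Z(\cS_P,\cT_R)\to\widehat Z$. Since $u$ is symmetric and $v$ is alternating, the elements $x\mapsto w$ and $y\mapsto w$ of $\mathfrak n$ act on this vector as $r_1D_w$ and $r_2D'_w$.

By \eqref{BRS}, $\widehat Z$ is a direct sum of modules $L_\nu$, each occurring as often as $S^\nu$ occurs in $\VV(P,R)$. Let $Z^0$ be the sum of their subspaces $L_\nu^0$. Every component of $Z$ in \eqref{koszul} has $r_1,r_2>k$ and degree at most $k$ in $W$. By Lemma \ref{free}, the $\cU$-module map $\cU\otimes Z^0\to Z$ is bijective in these degrees, since the two actions differ there only by nonzero scalars on homogeneous summands. So \eqref{koszul} agrees with the complex of a free module. Hence $H_t=0$ for $t\geq1$, and $H_0$ is the component of $Z^0$ of degree $(a,a+k)$.

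For $P=\varnothing$ and $R=\Omega$, the last assertion follows by taking the coefficient of $s_\sigma(W)x^ay^c$ in \eqref{lowest}.
\end{proof}

\begin{Remark}
Lemma \ref{free} is a stable range statement about Lie superalgebra homology of Kostant's type. For related resolutions of the modules $L_\nu$, see \cite{CKL}.
\end{Remark}

\section{Vanishing on cells}\label{vansec}

We now pass from standard systems to cells. Each use of Lemma \ref{embed} or Lemma \ref{embedodd} raises the homological degree by one and involves one more row. As there is no homology above degree $k$, only $k$ rows are involved. This argument is modeled on Anick's resolution \cite{Anick}.

\subsection{Even cells}
Let $f\geq0$ be the largest integer with $\la_1+\cdots+\la_f<a-k$.

\begin{Lemma}\label{evenvan}
Let $R\leq\Omega$ with $|R|>a+2k$. Let $\cC$ be a cell of depth $d$ of $\cS_P$, where the left shape of $P$ has at most $d$ rows. If $t\geq1$ and $d+k-t\leq f$, then $H_t(\cC,\cT_R)=0$.
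\end{Lemma}

\begin{proof}
We use descending induction on $t$. The claim is clear for $t>k$, so let $t\leq k$. Then $d\leq f$. Let $P_1$ be the base of $\cC$. Its left shape has at most $d$ rows.

If this shape is not contained in $\la$, then $Z(\cC,\cT_R)=0$. Otherwise $|P_1|\leq\la_1+\cdots+\la_f<a-k$, so $H_t(\cS_{P_1},\cT_R)=0$ by Lemma \ref{standard}. By Lemma \ref{embed}, the quotient $\cS_{P_1}/\cC$ is filtered by cells of depth $d+1$ of $\cS_{P_1}$. By induction, $H_{t+1}(\cS_{P_1}/\cC,\cT_R)=0$. The long exact sequence gives the result.
\end{proof}

\subsection{Stems}
The space $\Sym(\varnothing,(\alpha,\beta))$ is zero unless $\alpha=\beta$. In that case it is a line, and its ballot matrix is $\operatorname{diag}(\alpha_1,\alpha_2,\ldots)$. So the cells of depth $d$ of $\cS_\varnothing$ are indexed by sequences $\kappa=(\kappa_1\geq\cdots\geq\kappa_d\geq0)$. The cell $\cA_\kappa$ is a line at each vertex $(\alpha,\alpha)$ such that $\alpha$ begins with $\kappa$, and is zero elsewhere. Define the {\em deficit} of $\kappa$ to be $\sum_{i\leq d}(\la_i-\kappa_i)$.

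\begin{Definition}\label{stem}
Let $d_0=\max(f-k,0)$. A sequence $\kappa$ as above, of length $d\leq d_0$, is a {\em stem} if
\begin{enumerate}
\item[(i)] $\kappa_i\leq\la_i$ for all $i\leq d$;
\item[(ii)] every proper prefix of $\kappa$ has deficit at most $2k$;
\item[(iii)] either $\kappa$ has deficit greater than $2k$, or $d=d_0$.
\end{enumerate}
The {\em level} of a stem is $m(\kappa)=\min(d+6k+2,\ \ell(\la))$.
\end{Definition}

Start from $\cS_\varnothing$. Refine a cell $\cA_\kappa$ into cells of the next depth whenever it satisfies (i), has deficit at most $2k$, and has depth less than $d_0$. This yields a filtration of $\cS_\varnothing$. Its factors are the cells of the stems, each once, together with cells violating (i). For the latter, $Z(\cA_\kappa,\cT_\Omega)=0$. Therefore
\begin{equation}\label{split}
\chi(\cS_\varnothing,\cT_\Omega)=\sum_{\kappa}\sum_{\cB}\chi(\cA_\kappa,\cB),
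\end{equation}
where $\kappa$ runs over the stems and $\cB$ over the cells of level $m(\kappa)$ of $\cT_\Omega$.

For every stem $\kappa$ we have
\begin{equation}\label{stemvan}
H_t(\cA_\kappa,\cT_R)=0\qquad\text{if } t\geq1,\ R\leq\Omega\text{ and }|R|>a+2k .
\end{equation}
This is Lemma \ref{standard} if $d=0$. If $d>0$, then $d\leq f-k$ and it is Lemma \ref{evenvan}. The purpose of (iii) is to make the condition on $|R|$ automatic.

\begin{Lemma}\label{room}
Let $\kappa$ be a stem of level $m<\ell(\la)$. Let $R\leq\Omega$ be a vertex whose left shape agrees with $\la$ in the first $m-k$ rows. Then $H_t(\cA_\kappa,\cT_R)=0$ for all $t\geq1$.
\end{Lemma}

\begin{proof}
We may assume that the complex \eqref{koszul} is nonzero. Then there is a partition $\alpha$ which begins with $\kappa$, is contained in the left shape of $R$, and satisfies $a\leq|\alpha|\leq a+k$. We claim that
\begin{equation}\label{deficit}
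\sum_{i\leq m-k}(\la_i-\alpha_i)>2k .
\end{equation}
All the terms are nonnegative, and $m-k=d+5k+2\geq d$. So the claim holds if $\kappa$ has deficit greater than $2k$. Otherwise $d=d_0\geq f-k$, and $m-k\geq f+4k+2$. The first $f+1$ rows of $\la$ contain at least $a-k$ nodes, and the next $4k+1$ rows are nonempty because $m<\ell(\la)$. Hence the sum is at least $(a+3k+1)-(a+k)=2k+1$.

By \eqref{deficit} we have $|R|>|\alpha|+2k\geq a+2k$, and \eqref{stemvan} applies.
\end{proof}

\subsection{Odd cells}

\begin{Theorem}\label{vanishing}
Let $\kappa$ be a stem, and let $\cB$ be a cell of level $m(\kappa)$ of $\cT_\Omega$. Then $H_t(\cA_\kappa,\cB)=0$ for all $t\geq1$. In particular, $\chi(\cA_\kappa,\cB)\geq0$.
\end{Theorem}

\begin{proof}
Write $m=m(\kappa)$. If $m=\ell(\la)$, no path ending at $\Omega$ changes the left shape below row $m$, so $\cB=\cT_\Omega$. Since $n=a+c+k>a+2k$, we may use \eqref{stemvan}.

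Assume $m<\ell(\la)$. We prove the following statement by descending induction on $t$, for $1\leq t\leq k+1$. If $R\leq\Omega$ has left shape agreeing with $\la$ in the first $m-t+1$ rows, and $\cC$ is a cell of $\cT_R$ of level at least $m-t+1$, then $H_t(\cA_\kappa,\cC)=0$.

This is clear for $t=k+1$. Let $t\leq k$, and let $R_1$ be the base of $\cC$. Then $R_1\leq\Omega$, and its left shape also agrees with $\la$ in the first $m-t+1$ rows. By Lemma \ref{room}, $H_t(\cA_\kappa,\cT_{R_1})=0$. By Lemma \ref{embedodd}, $\cT_{R_1}/\cC$ is filtered by cells of $\cT_{R_1}$ of level at least $m-t$. By induction, $H_{t+1}(\cA_\kappa,\cT_{R_1}/\cC)=0$. The long exact sequence completes the induction.

Taking $R=\Omega$ and $\cC=\cB$ gives the theorem.
\end{proof}

\section{The counting rule}\label{rulesec}

We now write out the summands of \eqref{split}. A {\em tail} for a stem $\kappa$ is an $\Omega^\dagger$-ballot matrix $M$ which vanishes below row $n-m(\kappa)$. The tails index the cells of level $m(\kappa)$ of $\cT_\Omega$. Let $b_{\kappa,M}(\gamma,\delta)$ be the number of $\Omega^\dagger$-ballot matrices with end $(\gamma,\delta)^\dagger$ which agree with $M$ in the first $n-m(\kappa)$ rows. Define
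\begin{equation}\label{weight}
w(\kappa,M)=\sum_{\substack{i,j\geq0\\ i+j\leq k}}(-1)^{i+j}\sum_{\alpha,\gamma,\delta}\bigl\langle e_ih_j\,(s_{\gamma/\alpha}*s_{\delta/\alpha}),\,s_\sigma\bigr\rangle\; b_{\kappa,M}(\gamma,\delta).
\end{equation}
The inner sum is over $\alpha\vdash a+i$ beginning with $\kappa$, and over $\gamma,\delta\vdash a+k-j$ with $\alpha\subseteq\gamma\subseteq\la$ and $\alpha\subseteq\delta\subseteq\mu$.

\begin{Lemma}\label{poly}
For fixed $k$, the integer $w(\kappa,M)$ is computable in time polynomial in $n$.
\end{Lemma}

\begin{proof}
Let $\kappa$ have length $d$ and level $m$. In a nonzero term, the parts $\gamma_i$ with $i>m$ are determined by $M$. Below row $m$, the partition $\alpha$ is obtained from $\gamma$ by removing at most $k$ nodes. Its first $d$ parts are given, and at most $6k+2$ parts remain. So there are $n^{O(k)}$ choices of $\alpha$. For each there are $n^{O(k)}$ choices of $(\gamma,\delta)$. The inner product in \eqref{weight} is a computation in degree $k$.

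It remains to compute $b_{\kappa,M}(\gamma,\delta)$. The rows of the matrix which are not prescribed have sums $\la_i-\gamma_i$, for $i\leq m$. By Definition \ref{stem}(ii), at most $2k$ of these sums with $i<d$ are nonzero. So at most $8k+3$ rows are both unknown and nonzero. Fill in these rows one column at a time, recording their current column and their partial sums. Each ballot inequality involves only two consecutive records and prescribed entries. There are $n^{O(k)}$ possible records, so dynamic programming counts the matrices in polynomial time.
\end{proof}

\begin{Theorem}[Neighboring Kronecker coefficients]\label{rule}
The sum
\[
g(\la,\mu,\sigma[a+1,c])+g(\la,\mu,\sigma[a,c+1])
\]
is the number of triples $(\kappa,M,z)$ in which $\kappa$ is a stem, $M$ is a tail for $\kappa$, and $z$ is an integer with $1\leq z\leq w(\kappa,M)$. For fixed $k$, this sum is in $\sharpP$.
\end{Theorem}

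\begin{proof}
Let $\cB$ be the cell of the tail $M$. Its dimension at $(\gamma,\delta)$ is $b_{\kappa,M}(\gamma,\delta)$. Taking the multiplicity of $S_\sigma W$ in the terms \eqref{koszul}, we get $w(\kappa,M)=\chi(\cA_\kappa,\cB)$. This is nonnegative by Theorem \ref{vanishing}. The first assertion now follows from \eqref{split} and Lemma \ref{standard}.

Stems and tails have polynomial size and are defined by explicit inequalities. By Lemma \ref{poly}, the integer $z$ has polynomially many binary digits, and the condition on it can be checked in polynomial time.
\end{proof}

\begin{Corollary}
Fix $\sigma$. For $\la,\mu\vdash n$ and $r\geq1$, the number of constituents $S^\nu$ of $S^\la\otimes S^\mu$ with $\nu^\circ=\sigma$ and $\ell(\nu)\leq r$, counted with multiplicity, is in $\sharpP$.
\end{Corollary}

\begin{proof}
The terms with $\nu_1\leq k$ or $\ell(\nu)\leq k$ are covered by Lemma \ref{easy}(i). The other shapes have consecutive values of $\ell(\nu)$, starting at $k+1$. Pair them off from the largest value down, and apply Theorem \ref{rule} to each pair. A leftover shape has $k+1$ rows, so it too is covered by Lemma \ref{easy}(i).
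\end{proof}

\section{Modular Kronecker coefficients}\label{modsec}

\subsection{Blocks of weight one}
We now work over a field of characteristic $p$, and use the following standard facts \cite[Chapters 6 and 7]{JK}. The simple modules $D^\nu$ of $\Si_n$ are labeled by the $p$-regular partitions. The module $D^\nu$ is projective exactly when $\nu$ is a $p$-core, and then $D^\nu=S^\nu$.

Suppose $n=p+k$ with $0\leq k<p$. The blocks which contain non-projective simple modules are indexed by the partitions $\sigma\vdash k$. For $0\leq i\leq p-1$, there is a unique $\nu^{(i)}\vdash n$ such that $\nu^{(i)}/\sigma$ is a ribbon of height $i$. These label the Specht modules of the block. Its simple modules are $D_i=D^{\nu^{(i-1)}}$, for $1\leq i\leq p-1$. The composition factors of $S^{\nu^{(i)}}$ are $D_i$ and $D_{i+1}$, each once, where $D_0=D_p=0$.

By Brauer reciprocity, the projective cover of $D_i$ has ordinary character $\chi^{\nu^{(i-1)}}+\chi^{\nu^{(i)}}$. Hence
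\begin{equation}\label{brauer}
[S^\la\otimes S^\mu:D_i]=g(\la,\mu,\nu^{(i-1)})+g(\la,\mu,\nu^{(i)}).
\end{equation}

\subsection{Composition multiplicities}

\begin{Theorem}[Modular Kronecker coefficients]\label{modular}
Fix $K$. Let $p\geq n-K$ be prime, and let $D^\nu$ be a non-projective simple module for $\Si_n$ in characteristic $p$. As functions of $(p,\la,\mu,\nu)$, the following are in $\sharpP$:
\begin{enumerate}
\item[(i)] $[S^\la\otimes S^\mu:D^\nu]$, for arbitrary $\la,\mu\vdash n$;
\item[(ii)] $[D^\la\otimes D^\mu:D^\nu]$, for arbitrary $p$-regular $\la,\mu\vdash n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $D^\nu$ is not projective, $k=n-p$ satisfies $0\leq k\leq K$. Only finitely many inputs have $p\leq K$, so we may assume $k<p$. From $\nu$ we find $\sigma\vdash k$ and $i$ with $D^\nu=D_i$ in polynomial time.

(i) There are three cases.
\begin{enumerate}
\item[(a)] Assume $k<i<p-k$. Set $a=p-i$ and $c=i$. The rims of $\sigma[a+1,c]$ and $\sigma[a,c+1]$ have $p$ nodes, and their heights are $i-1$ and $i$. So these partitions are $\nu^{(i-1)}$ and $\nu^{(i)}$, and we apply \eqref{brauer} and Theorem \ref{rule}.
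\item[(b)] Assume $i\leq k$. Both partitions in \eqref{brauer} have at most $2k+1$ rows, and their interiors are contained in $\sigma$. So each has at most $3k$ nodes below its first row, and Lemma \ref{easy}(i) applies.
\item[(c)] Assume $i\geq p-k$. Both ribbons have at most $k+1$ columns, and we argue as in (b) with rows and columns exchanged.
\end{enumerate}

(ii) If $D^\la$ and $D^\mu$ are both projective, they are Specht modules and we use (i). Otherwise we may assume that $D^\mu$ is not projective. In the Grothendieck group, each non-projective simple module is the alternating sum
\[
[D_j]=\sum_{l<j}(-1)^{j-1-l}\,[S^{\nu^{(l)}}]
\]
of Specht modules from its block, whose shapes have interiors of size at most $k$. Expand $[D^\mu]$ in this way, and also $[D^\la]$ if it is not projective. By \eqref{brauer}, the multiplicity is a signed sum of at most $2p^2$ Kronecker coefficients. Each is covered by Lemma \ref{easy}(ii). So the multiplicity is computable in polynomial time, and it is in $\sharpP$ because it is nonnegative.
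\end{proof}

\begin{Example}
Let $p=5$, $n=6$ and $\sigma=(1)$. The shapes $\nu^{(0)},\ldots,\nu^{(4)}$ are
\[
(6),\quad(4,2),\quad(3,2,1),\quad(2,2,1,1),\quad(1^6).
\]
For $D_2=D^{(4,2)}$ we have $a=3$ and $c=2$. The Euler characteristic of \eqref{koszul} expresses the identity
\[
h_3e_2h_1-h_4e_2-h_3e_3=s_{(4,2)}+s_{(3,2,1)} .
\]
Take $\la=\mu=(5,1)$. The only stem is empty and its only tail is zero. The terms of \eqref{weight} with $(i,j)=(0,0),(1,0),(0,1)$ give
\[
[S^{(5,1)}\otimes S^{(5,1)}:D^{(4,2)}]=4-2-1=1 .
\]
When $\la$ has many rows, the whole signed sum may have exponentially many terms, and it is then that the division by stems and tails is needed.
\end{Example}

\begin{Remark}\label{limits}
The two coefficients in Theorem \ref{rule} come from the factor $x+y$ in \eqref{lowest}. For $\sigma=\varnothing$, Blasiak's rule \cite{Blasiak} removes this factor. The odd operators of $\mathfrak{gl}(\widehat W)$ which exchange $x$ and $y$ do not in general preserve our filtrations, and we do not obtain a rule for the individual coefficient $g(\la,\mu,\sigma[a,c])$. Nor does Theorem \ref{modular} cover projective $D^\nu$. When all three simple modules are projective, the multiplicity is an ordinary Kronecker coefficient of three $p$-cores.
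\end{Remark}

\end{document}
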